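\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate,hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\bend}{\operatorname{bend}}

\begin{document}
\title{On RAC Drawings of Graphs with Few Short Cycles: Tight Bounds on Edges and Bends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On RAC Drawings of Graphs with Few Short Cycles}
\institute{}
\maketitle

\begin{abstract}
In a \emph{right-angle-crossing} (RAC) drawing, edges are polylines that cross only at $90^\circ$. Three bends per edge suffice for every graph, whereas $k\le 2$ bends allow only linearly many edges. The densest known examples are full of short cycles.

We determine what is possible without them. As the girth grows, the maximum edge-density of RAC graphs with $0$, $1$ and $2$ bends per edge tends to $2$, $3$ and $6$, respectively. More generally, if an $n$-vertex graph of large girth is drawn with $xn$, $yn$ and $zn$ edges having $0$, $1$ and $2$ bends, then $2x+2y+z\le 6+o(1)$ and $4x+2y+z\le 8+o(1)$. Conversely, \emph{every} regular graph of large degree has subgraphs that approach every point allowed by these two inequalities. We also show that every $d$-regular graph with $m$ edges has a RAC drawing with at most $3m-(7-o(1))n$ bends in total, as $d\to\infty$, and that the constant $7$ is best possible. Finally, a random $d$-regular graph has a straight-line RAC drawing, with high probability, if and only if $d\le3$.
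\end{abstract}

\section{Introduction}
\label{sec:introduction}

A central theme of graph drawing beyond planarity is to find out how many edges a graph can have when only certain kinds of crossings are permitted; see~\cite{survey}. Didimo, Eades and Liotta~\cite{DEL11} proposed to permit only crossings at right angles. A polyline drawing with this property is a \emph{RAC drawing}. It is a \emph{$k$-bend RAC drawing} if no edge has more than $k$ bends, and the graphs that have such a drawing are the \emph{$k$-bend RAC graphs}. Every graph is $3$-bend RAC~\cite{DEL11}, so the cases of interest are $k=0,1,2$.

The maximum number of edges on $n$ vertices is well studied. For $k=0$ it is $4n-10$~\cite{DEL11}. For $k=1$, Angelini, Bekos, F\"orster and Kaufmann~\cite{ABFK} lowered the bound of Arikushi et al.~\cite{AFKMT} to $5.5n-O(1)$, and the journal version of their paper shows that this is tight. For $k=2$, the answer lies between $10n-O(1)$~\cite{apRAC} and $20n-24$~\cite{Toth}. For non-homotopic drawings, Kaufmann et al.~\cite{density} obtained the bounds $5n-10$ and $10n-19$ for $k=1$ and $k=2$.

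These numbers are attained by graphs with many short cycles, and they say little about which other graphs can be drawn. For instance, the guarantees in terms of maximum degree are much weaker. Hamiltonian cubic graphs are straight-line RAC~\cite{ABKS}, and so are $3$-edge-colorable cubic graphs~\cite{lowdeg}, while $K_{4,4}$ is not~\cite{DEL10}. Degree $4$ can be handled with one bend~\cite{lowdeg} and degree $8$ with two~\cite{apRAC}. Density under forbidden subgraphs has been studied for $k$-planar graphs~\cite{shortcycles,cliques} and for bipartite straight-line RAC graphs~\cite{bipartite}. We are not aware of such results for RAC drawings with bends.

\medskip\noindent\textit{Our contribution:} We determine the density of RAC drawings of large girth for all numbers of bends at once. Say that a RAC drawing with $n$ vertices has \emph{profile} $(x,y,z)$ if it contains disjoint edge sets $E_0,E_1,E_2$ of sizes at least $xn$, $yn$, $zn$, where the edges of $E_i$ have at most $i$ bends. Let
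\[
P=\{(x,y,z)\in\mathbb R_{\ge0}^3:\ 2x+2y+z\le6,\ \ 4x+2y+z\le8\}.
\]
In Section~\ref{sec:upper-bound} we prove that every profile of a drawing of girth at least $g$ lies within $O(g^{-1/4}\log g)$ of $P$. No assumption is made on the directions of the segments or on how often two edges cross. In Section~\ref{sec:lower-bound} we prove that every $d$-regular graph has spanning subgraphs that realize every point of $P$ up to $O(d^{-1/4})$. This has two consequences.
\begin{enumerate}[(i)]
\item The maximum density of $k$-bend RAC graphs of girth $g$ tends to $2$, $3$ and $6$ for $k=0,1,2$ as $g\to\infty$. (The upper bound for $k=0$ also follows from the fact that straight-line RAC graphs are unions of two planar graphs.)
\item For $d$-regular graphs with $m$ edges, the worst-case total number of bends of a RAC drawing is $3m-(7+o(1))n$ as $d\to\infty$.
\end{enumerate}
In Section~\ref{sec:random} we settle the borderline case of straight-line drawings: almost no $4$-regular graph has one, and even the union of two paths need not have one. Section~\ref{sec:conclusions} states what remains open.

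\section{Overview of the Technique}
\label{sec:preliminaries}

Graphs are simple. In a RAC drawing, the vertices are distinct points and the edges are simple polylines that pass through no vertex. Every common point of two edges, other than a common endvertex, is interior to a segment of each, and these two segments are perpendicular. Adjacent edges may cross, and two edges may cross more than once.

Our starting point is a count by Angelini et al.~\cite{apRAC} for $2$-bend drawings in which all crossed segments are horizontal or vertical. At most $4n$ edges leave a vertex in an axis direction, and the other edges form two planar graphs. For large girth, planar graphs have about $n$ edges, which gives about $6n$ edges in total. The count breaks down for general RAC drawings, since a vertex may be incident to any number of crossed segments. We show that it can be restored if one considers only the segments that are crossed \emph{many} times.

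Consider a RAC drawing with $n$ vertices and $m$ edges, each with at most two bends. Then $m=O(n)$~\cite{AFKMT,Toth}. Rotate the drawing so that no segment is horizontal or vertical and no two vertices have the same $x$-coordinate. As in~\cite{Toth}, we distinguish segments by the sign of their slope: a segment is \emph{red} if its slope is positive and \emph{blue} otherwise. Crossing segments have different colors. Following Arikushi et al.~\cite{AFKMT}, a \emph{block} is a connected component of the crossing graph of the segments. Any two segments of a block are parallel or perpendicular. The relative interiors of the segments of a block form a connected set, and these sets are disjoint for different blocks.

Fix an integer $K\ge3$. A segment is \emph{heavy} if at least $K$ segments cross it. A \emph{port} is a pair $(v,s)$, where $s$ is a heavy segment and the vertex $v$ is an endpoint of $s$. Note that a heavy edge without bends gives two ports. We will see that there are hardly more than $4n$ ports, and that, for large girth, hardly more than $n$ edges have no heavy segment of a given color.

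For the second fact we use the following theorem of Frederickson~\cite{Fred}. For every $r\ge2$, the edges of a planar graph with $N$ vertices can be partitioned into \emph{regions}, each spanning at most $r$ vertices, so that the numbers of boundary vertices of the regions sum to $O(N/\sqrt r)$. Here a \emph{boundary vertex} is one that belongs to more than one region.

\section{An Upper Bound for Large Girth}
\label{sec:upper-bound}

We keep the notation of Section~\ref{sec:preliminaries}. The first three lemmas do not involve the girth. We begin by choosing a small random set of segments, in the spirit of Clarkson and Shor~\cite{CS}. The chosen segments are called \emph{walls}, and their number is denoted by $w$. A port is \emph{anchored} if its segment is not a wall and is crossed by a wall.

\begin{lemma}\label{lem:walls}
The walls can be chosen so that $w$ plus the number of ports that are not anchored is at most $7m(\ln K)/K$.
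\end{lemma}
\begin{proof}
Make each segment a wall independently with probability $p=(\ln K)/K$. The expected number of walls is at most $3mp$. There are at most $2m$ ports, and each fails to be anchored with probability at most $p+(1-p)^K\le p+1/K\le2p$.
\end{proof}

Fix such a choice. A vertex is \emph{mixed} if it has two anchored ports on a common line and a third anchored port that is neither parallel nor perpendicular to this line.

\begin{lemma}\label{lem:mixed}
There are at most $12w$ mixed vertices.
\end{lemma}
\begin{proof}
Shorten every wall slightly at both ends, keeping all its crossings, and call the new endpoints \emph{tips}. For each mixed vertex $v$, fix two collinear ports and a third port as in the definition. Follow the two collinear ports from $v$ until they first cross a wall. The resulting line segment through $v$ is the \emph{chord} of $v$. By symmetry, it is enough to show that at most $6w$ chords are red.

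Let $A$ be the union of the walls and the red chords. No wall meets the relative interior of a chord. Neither does another red chord, since red segments do not cross. (If the chords of $u$ and $v$ both use the straight edge $uv$, then each stops at the first wall that crosses this edge.) Thus, walls meet only in perpendicular crossings, and each chord ends perpendicularly in the interior of a wall. Consequently, every face of $A$ has an angle of $360^\circ$ at each of its tips, and all its other angles are $90^\circ$ or $180^\circ$.

Every vertex of the convex hull of a connected component of $A$ is a tip. Hence, a face without tips is bounded and has no holes, so it is a rectangle. Now let $f$ be a face with $h\ge1$ tips. Traverse its boundary walks with $f$ on the left. At most one walk has total turning $+360^\circ$, and the others have total turning $-360^\circ$. A right angle contributes $+90^\circ$ and a tip contributes $-180^\circ$. Therefore, $f$ has at most $4+2h\le6h$ right angles.

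Let $v$ have a red chord. Its third port leaves $v$ into a face $f$ of $A$, and we assign $v$ to $f$. Since this port is anchored, its segment meets $A$ again, and the first such point is a perpendicular crossing with the boundary of $f$. So the boundary of $f$ contains both the chord of $v$ and a piece that is neither parallel nor perpendicular to it. Hence $f$ is not a rectangle, and it has $h\ge1$ tips. The two ends of the chord form two right angles of $f$, and no right angle is bounded by two chords. Thus at most $3h$ vertices are assigned to $f$. There are $2w$ tips in total, which gives the bound $6w$.
\end{proof}

Let $\beta(v)$ be the number of blocks that contain the segment of an anchored port at $v$. Each such block contains a wall, so at most $w$ blocks occur in this way.

\begin{lemma}\label{lem:ports}
The number of ports is at most $4n+O(m(\log K)/K)$.
\end{lemma}
\begin{proof}
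By Lemma~\ref{lem:walls}, it suffices to show that at most $4n+72w$ ports are anchored. A vertex $v$ has at most four ports in each block, and so at most $4\beta(v)$ anchored ports. In particular, it has at most four if $\beta(v)\le1$.

Suppose that $\beta(v)=2$ and that $v$ has at least five anchored ports. Three of them lie in one block, so two lie on a common line. At most four ports of $v$ are parallel or perpendicular to this line, and hence $v$ is mixed. By Lemma~\ref{lem:mixed}, the vertices with $\beta(v)=2$ exceed four anchored ports by at most $4\cdot12w=48w$ in total.

Finally, let $T$ be the set of vertices with $\beta(v)\ge3$. Join each $v\in T$ to the $\beta(v)$ blocks of its anchored ports. This bipartite graph is planar, because the blocks form disjoint connected sets and can be contracted to points. Hence $\sum_{v\in T}\beta(v)\le2(|T|+w)$, that is, $\sum_{v\in T}(\beta(v)-2)\le2w$. As $4\beta\le12(\beta-2)$ for $\beta\ge3$, the vertices of $T$ have at most $24w$ anchored ports.
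\end{proof}

The next lemma is the only place where the girth is used.

\begin{lemma}\label{lem:forest}
If the graph has girth at least $g$, then at most $n+O(Km/\sqrt g)$ edges have no heavy blue segment. The same holds for red.
\end{lemma}
\begin{proof}
Let $H$ be the subdrawing formed by these edges. Every crossing of $H$ lies on a blue segment that is not heavy, so $H$ has at most $3Km$ crossings. Replace the bends and crossings of $H$ by dummy vertices. This yields a plane graph with $O(Km)$ vertices, to which we apply Frederickson's theorem with $r=g-1$.

Delete every edge of $H$ that passes through a dummy boundary vertex. This removes $O(Km/\sqrt g)$ edges, and each remaining edge lies entirely within one region. The remaining edges of a region span fewer than $g$ vertices, so they form a forest. Their number is therefore at most the number of original vertices in that region. Summing over all regions gives $n+O(Km/\sqrt g)$.
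\end{proof}

The two counts combine to give the main result of this section.

\begin{theorem}\label{thm:upper}
Consider a RAC drawing of an $n$-vertex graph of girth at least $g$, and let $m_i$ be the number of edges with exactly $i$ bends. Then
\begin{align}
2m_0+2m_1+m_2&\le(6+\varepsilon_g)\,n,\label{eq:six}\\
4m_0+2m_1+m_2&\le(8+\varepsilon_g)\,n,\label{eq:eight}
\end{align}
where $\varepsilon_g=O(g^{-1/4}\log g)$.
\end{theorem}
\begin{proof}
Delete all edges with more than two bends, and set $K=\lceil g^{1/4}\rceil+2$. For an edge $e$, let $\pi(e)$ be the number of ports formed by its segments. Let $\tau(e)\in\{0,1,2\}$ be the number of colors in which $e$ has no heavy segment. Since $m=O(n)$, Lemmas~\ref{lem:ports} and~\ref{lem:forest} give
\[
\sum_e\pi(e)\le\bigl(4+O(g^{-1/4}\log g)\bigr)n
\qquad\text{and}\qquad
\sum_e\tau(e)\le\bigl(2+O(g^{-1/4})\bigr)n.
\]
We distinguish three cases.
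\begin{enumerate}[C.1]
\item If $e$ has no bend, then $(\pi(e),\tau(e))=(2,1)$ if $e$ is heavy, and $(0,2)$ otherwise.
\item If $e$ has one bend, then each heavy segment of $e$ gives one port and lowers $\tau(e)$ by at most one. Hence $\pi(e)+\tau(e)\ge2$.
\item If $e$ has two bends and $\pi(e)=0$, then only its middle segment can be heavy, so $\tau(e)\ge1$. Hence $\pi(e)+\tau(e)\ge1$ for every edge with two bends.
\end{enumerate}
In the three cases, $\pi(e)+\tau(e)$ is at least $2$, $2$, $1$, and $\pi(e)+2\tau(e)$ is at least $4$, $2$, $1$, respectively. Summing over all edges yields~(\ref{eq:six}) and~(\ref{eq:eight}).
\end{proof}

The coefficients in both inequalities do not increase with the number of bends. So the inequalities also hold with $|E_i|$ in place of $m_i$, where $E_0,E_1,E_2$ are the sets in the definition of a profile.

\section{A Matching Lower Bound}
\label{sec:lower-bound}

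We now show that Theorem~\ref{thm:upper} is tight, and that this is witnessed inside every regular graph of large degree.

\begin{theorem}\label{thm:lower}
Let $(x,y,z)\in P$. Every $d$-regular graph has a spanning subgraph that admits a RAC drawing with profile $(x-\delta,y-\delta,z-\delta)$, where $\delta=O(d^{-1/4})$.
\end{theorem}

The proof needs a way to route edges and a way to find the subgraph. For the routing we confine oblique segments to boxes around the vertices, as is done in~\cite{apRAC}. Place the vertices at integer points, no two in the same row or column. The \emph{box} of a vertex is the closed unit square centered at it. Give every edge $e$ its own number $t_e\in(0,1/2)$. An edge $e=uv$ may be drawn in one of the following ways.
\begin{description}
\item[Link (no bend).] If $v=u+(1,1)$, draw $e$ straight.
\item[Elbow (one bend).] Go horizontally from $u$ to $(x(v),y(u))$, and then vertically to $v$.
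\item[Hook (two bends).] Go horizontally from $u$ to $(x(v)+t_e,y(u))$, then vertically until the box of $v$ is reached, and then straight to $v$. The roles of the two axes may be exchanged.
\item[Bridge (two bends).] If $x(v)=x(u)+1$ and $y(v)\ge y(u)+2$, go from $u$ to the upper right corner of its box, vertically to the lower left corner of the box of $v$, and on to $v$. If $y(v)=y(u)-1$ and $x(v)\ge x(u)+2$, go from $u$ to the lower right corner of its box, horizontally to the upper left corner of the box of $v$, and on to $v$.
\item[Detour (three bends).] Go from $u$ to the point with $x$-coordinate $x(u)+t_e$ on the horizontal side of its box that faces $v$. Continue vertically to height $y(v)+t_e$, then horizontally until the box of $v$ is reached, and then straight to $v$.
\end{description}
Only elbows and hooks leave a vertex in an axis direction. An elbow does so at both ends, and a hook at one end.

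\begin{lemma}\label{lem:boxes}
If at every vertex each of the four axis directions is used by at most one edge, then the result is a RAC drawing.
\end{lemma}
\begin{proof}
The boxes have disjoint interiors. The part of an oblique segment inside a box runs from the center to a corner or to a boundary point determined by $t_e$, and no oblique segment leaves the union of the boxes. Different edges use different boundary points. In particular, the corners used by vertical bridges and links differ from those used by horizontal bridges.

Consider a horizontal segment; vertical ones are symmetric. If it is not part of a bridge, then it lies in the open strip $|y-y(v)|<1/2$ of some vertex $v$, and this strip meets no other box. The segment then either starts at $v$ or touches the box of $v$ only in its own endpoint. The middle segment of a bridge lies on the line between two consecutive rows, and it touches boxes only in its endpoints. Hence no oblique segment is crossed, and no edge passes through a vertex or through another edge's bend on a box.

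A line $y=y(v)+t_e$ carries only a segment of $e$. A line between two rows carries at most one bridge. A line $y=y(v)$ carries at most two segments, which leave $v$ in opposite directions. The same holds for vertical lines. So parallel segments do not overlap, and the bends outside the boxes lie on no other edge. All remaining intersections are crossings of a horizontal and a vertical segment.
\end{proof}

The subgraph will consist of matchings between random vertex classes.

\begin{lemma}\label{lem:matching}
Let $G$ be a $d$-regular graph with $n$ vertices, and let $0<p\le1/2$. Put each vertex independently into $X$ with probability $p$, into $Y$ with probability $p$, and into neither otherwise. Let $\nu$ be the size of a maximum matching of $G$ between $X$ and $Y$. Then $\mathbb E\,[\max(pn-\nu,0)]\le3n\sqrt{p/d}$.
\end{lemma}
\begin{proof}
Let $D_v$ be the degree of $v$ in the bipartite graph between $X$ and $Y$. The weights $1/\max(D_u,D_v)$ on its edges $uv$ form a fractional matching. As the graph is bipartite, their sum is at most $\nu$.

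Put $s=\sqrt{pd}$. Given that $u\in X$ and $v\in Y$ for an edge $uv$ of $G$, both $D_u$ and $D_v$ have the same mean, at most $1+s^2$, and standard deviation at most $s$. So the conditional expectation of their maximum is at most $1+s^2+2s=(1+s)^2$. There are $nd$ ordered pairs of adjacent vertices, and Jensen's inequality gives
\[
\mathbb E\,\nu\ \ge\ \frac{nd\,p^2}{(1+s)^2}\ \ge\ pn\Bigl(1-\frac2s\Bigr)\ =\ pn-2n\sqrt{p/d}.
\]
Since $\nu\le|X|$, we have $\max(pn-\nu,0)\le(|X|-\nu)+\bigl||X|-pn\bigr|$. The first term has expectation at most $2n\sqrt{p/d}$. The second has expectation at most $\sqrt{pn}\le n\sqrt{p/d}$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\ell=\lceil d^{1/4}\rceil+2$. Suppose that some of the vertices are divided into classes $V_c$, indexed by $c=(i,j)\in\{1,\dots,\ell\}^2$. For a vector $o$, a set of \emph{$o$-edges} consists of one matching between $V_c$ and $V_{c+o}$ for every $c$ such that both classes exist. We direct these edges from $V_c$ to $V_{c+o}$. The $o$-edges then form vertex-disjoint directed paths, which we call \emph{$o$-paths}; a single vertex counts as a path. We describe four layouts, each of which works for any choice of the matchings.

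\begin{enumerate}[L.1]
\item \emph{Two straight families.} Use the vectors $(1,0)$ and $(0,1)$. Number the paths of each kind with distinct integers from $1$ to $n$. If $v\in V_{(i,j)}$ lies on the $(0,1)$-path $a$ and on the $(1,0)$-path $b$, place it at $(i+\frac a{n+1},\,j+\frac b{n+1})$. Every path then runs monotonically along its own axis-parallel line, and this line contains no other vertex. So all edges can be drawn straight.

\item \emph{One straight family and two families with one bend.} Use the vectors $(0,1)$, $(1,0)$ and $(1,1)$. List the vertices by increasing $i$. For equal $i$, list one $(0,1)$-path after the other, each in its own direction. Place the $k$-th vertex at $(k,k)$. The $(0,1)$-edges are links. Every other edge has its head above and to the right of its tail. Draw the $(1,0)$-edges as elbows that use the east direction at the tail and the south direction at the head. Draw the $(1,1)$-edges as elbows that use north at the tail and west at the head.

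\item \emph{One straight family and four families with two bends.} Place the vertices and draw the $(0,1)$-edges as in L.2. Draw the edges for $(1,0)$, $(1,1)$, $(1,-1)$ and $(2,0)$ as hooks. They use, respectively, east at the tail, north at the tail, west at the head, and south at the head.

\item \emph{Six families with two bends.} Assign consecutive $x$-coordinates in the order of L.2, but skip one integer whenever $i$ increases. Assign consecutive $y$-coordinates by increasing $j$, and skip one integer whenever $j$ increases. For equal $j$, list one $(1,0)$-path after the other, each \emph{against} its direction. Then the $(0,1)$-edges can be drawn as vertical bridges and the $(1,0)$-edges as horizontal bridges. Draw the edges for $(1,1)$, $(1,-1)$, $(2,1)$ and $(2,-1)$ as hooks. They use, respectively, east at the tail, south at the tail, west at the head, and north at the head.
\end{enumerate}
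In L.2--L.4, every axis direction is reserved for the tails or for the heads of a single family. So Lemma~\ref{lem:boxes} applies.

The vertices of $P$ other than the origin are
\[
(2,0,0),\quad(1,2,0),\quad(1,0,4),\quad(0,0,6),\quad(0,3,0).
\]
Associate them with L.1, L.2, L.3, L.4 and L.2, respectively. In the last case, the straight edges are counted in $E_1$. The coordinates of each point then give the number of families that its layout contributes to $E_0$, $E_1$ and $E_2$.

Write $(x,y,z)$ as a combination of these five points with non-negative weights $\lambda_1,\dots,\lambda_5$ of sum at most $1$. Every vertex independently joins class $c$ of the $q$-th layout with probability $p_q=\lambda_q/\ell^2$, and otherwise stays isolated. For each of the $O(\ell^2)$ pairs of classes used by the layouts, take a maximum matching. These pairs are distinct, so the matchings are edge-disjoint.

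By Lemma~\ref{lem:matching}, there is an outcome in which the matchings fall short of their targets $p_qn$ by only $O(\ell^2\cdot n/(\ell\sqrt d))=O(n\ell/\sqrt d)$ edges in total. Every family consists of at least $\ell^2-3\ell$ matchings. So a family of the $q$-th layout has at least
\[
\lambda_qn\,(1-3/\ell)-O(n\ell/\sqrt d)\ \ge\ \bigl(\lambda_q-O(d^{-1/4})\bigr)n
\]
edges. Drawing the five layouts side by side completes the proof.
\end{proof}

There are $d$-regular graphs of girth at least $g$ for all $d$ and $g$~\cite{ES}. Apply Theorem~\ref{thm:lower} to disjoint copies of such a graph, and let $d$ grow. Together with Theorem~\ref{thm:upper}, this gives the following.

\begin{corollary}\label{cor:girth}
Let $(c_0,c_1,c_2)=(2,3,6)$. For fixed $k\in\{0,1,2\}$ and $g\ge3$, the maximum number of edges of a $k$-bend RAC graph with $n$ vertices and girth at least $g$ lies between $(c_k-o(1))n$ and $(c_k+O(g^{-1/4}\log g))n$.
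\end{corollary}

Let $\bend(G)$ be the minimum total number of bends in a RAC drawing of $G$.

\begin{theorem}\label{thm:bends}
Let $G$ have $n$ vertices and $m$ edges.
\begin{enumerate}[(i)]
\item If $G$ is $d$-regular, then $\bend(G)\le3m-(7-O(d^{-1/4}))\,n$.
\item If $G$ has girth at least $g$, then $\bend(G)\ge3m-(7+O(g^{-1/4}\log g))\,n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), run the proof of Theorem~\ref{thm:lower} for the point $(1,2,0)$, so that all vertices belong to layout L.2. This gives $(1-O(d^{-1/4}))n$ links and $(2-O(d^{-1/4}))n$ elbows. Draw all other edges as detours. These use no axis direction at a vertex, so Lemma~\ref{lem:boxes} still applies. Compared with three bends per edge, each link saves three bends and each elbow saves two.

For (ii), note that a drawing has at least $3m-(3m_0+2m_1+m_2)$ bends. The average of~(\ref{eq:six}) and~(\ref{eq:eight}) bounds the subtracted term by $(7+\varepsilon_g)n$.
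\end{proof}

\section{Straight-Line Drawings of Random Regular Graphs}
\label{sec:random}

Fix $d\ge3$, and choose a $d$-regular graph on the vertex set $\{1,\dots,n\}$ uniformly at random. A property holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We use the following standard facts.
\begin{enumerate}[F.1]
\item For each fixed $g$, with high probability there are at most $\log n$ cycles shorter than $g$; see~\cite{Wormald}.
\item There are at least $c^nn^{2n}$ labeled $4$-regular graphs on $n\ge5$ vertices, for a constant $c>0$; see~\cite{Wormald}.
\item There is $\gamma>0$ such that, for $d=4$, with high probability every set of $\lfloor n/2\rfloor$ vertices is joined to its complement by at least $\gamma n$ edges~\cite{Boll}.
\item There are $2^{O(n)}$ unlabeled planar graphs on $n$ vertices~\cite{Turan}.
\end{enumerate}
By F.1, Theorem~\ref{thm:upper} and Theorem~\ref{thm:bends}(ii) apply to random regular graphs, with an error term $o(n)$. In particular, for $d\ge5$ there is no straight-line RAC drawing, with high probability. A $4$-regular graph has exactly $2n$ edges, so density alone cannot decide the case $d=4$. We decide it by showing that drawings close to the bound are too few. Counting drawings against random regular graphs is an idea used, for instance, by Bar\'at, Matou\v sek and Wood~\cite{BMW} for geometric thickness.

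\begin{theorem}\label{thm:four}
There is $\eta>0$ such that, with high probability, every straight-line RAC subgraph of a random $4$-regular graph has fewer than $(2-\eta)n$ edges.
\end{theorem}
\begin{proof}
Let $\eta$ be small in terms of $\gamma$. All constants hidden in $O(\eta n)$ below are absolute. Choose $g$, and $K$ as in Theorem~\ref{thm:upper}, so that the error terms of Lemmas~\ref{lem:walls} and~\ref{lem:forest} are at most $\eta n$. We count the $4$-regular graphs $G$ that satisfy the conclusions of F.1 and F.3 and have a straight-line RAC subgraph with at least $(2-\eta)n$ edges. Deleting one edge from every short cycle, we obtain a drawn spanning subgraph $H$ with girth at least $g$ and at least $(2-2\eta)n$ edges.

\smallskip\noindent\emph{Many vertices meet two blocks.}
Every edge of $H$ has $\tau(e)\ge1$, and $\tau(e)=2$ unless $e$ is heavy. By Lemma~\ref{lem:forest}, $\sum_e\tau(e)\le(2+2\eta)n$, so only $O(\eta n)$ edges are not heavy. By Lemma~\ref{lem:walls}, we have $w\le\eta n$, and all but $O(\eta n)$ vertices have four anchored ports.

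If such a vertex has $\beta(v)=1$, then its ports form two collinear pairs. It is therefore \emph{balanced}: two of its neighbors in $G$ lie to its left and two to its right. Sum the number of right neighbors minus the number of left neighbors over the leftmost $\lfloor n/2\rfloor$ vertices. The result is the number of edges of $G$ that leave this set, which is at least $\gamma n$. So at least $\gamma n/4$ vertices are not balanced. Hence the set $U=\{v:\beta(v)\ge2\}$ has size at least $\gamma n/4-O(\eta n)$.

\smallskip\noindent\emph{A large matching can be added without crossings.}
Let $H'$ consist of the edges of $H$ whose block contains a wall. It has at most $w$ blocks, and it contains all but $O(\eta n)$ edges of $G$. A \emph{switch} is an angle at a vertex between two consecutive edges of $H'$ that lie in different blocks. Choose one switch at every $v\in U$. Form a multigraph on the blocks in which $v$ is represented by an edge joining the two blocks of its switch. At most $w$ edges of this multigraph lie on no cycle. Let $v$ correspond to an edge that does lie on a cycle.

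Consider the facial walk through the chosen switch at $v$, in the planarization of $H'$. A facial walk changes its block exactly at the switches, so this walk contains a second switch. We claim that the second switch is not at $v$. Otherwise, the face touches $v$ in two different angles. Then some closed curve passes through these two angles and meets the drawing only in $v$. It separates the two edges of the chosen switch. But the cycle in the multigraph connects these two edges within the drawing and avoids $v$, a contradiction.

Along every facial walk, join the vertices of any two cyclically consecutive switches, if they are distinct, by a curve inside the face and close to the walk. These curves cross neither $H'$ nor each other. They form a graph of maximum degree at most $8$ with at least $|U|-w$ non-isolated vertices. A maximal matching of this graph has at least $(|U|-w)/16$ edges. For small $\eta$ and large $n$, we can thus select a matching $M$ with exactly $f=\lceil\gamma n/100\rceil$ edges. The red edges of $H'$ together with $M$ form a planar graph, and so do the blue edges of $H'$ together with $M$.

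\smallskip\noindent\emph{Counting.}
There are at most $2^nn^f$ choices for $M$. To specify a labeled planar graph that contains $M$, first choose an unlabeled planar graph and the edges in it that form the copy of $M$. By F.4, there are $2^{O(n)}$ ways to do so. The labels can then be assigned in $f!\,2^f(n-2f)!\le2^nn^{n-f}$ ways. Given the two planar graphs, $H'$ is determined by which edges of $M$ it contains. The remaining $O(\eta n)$ edges of $G$ can be chosen in $n^{O(\eta n)}$ ways. Altogether, the number of graphs $G$ is at most
\[
2^{O(n)}\cdot n^f\cdot n^{2(n-f)}\cdot n^{O(\eta n)}\ \le\ 2^{O(n)}\,n^{2n-\gamma n/100+O(\eta n)}.
\]
For sufficiently small $\eta$, this is $o(c^nn^{2n})$. The statement follows from F.1--F.3.
\end{proof}

\begin{corollary}
With high probability, a random $d$-regular graph is straight-line RAC if $d=3$, and it is not if $d\ge4$. Moreover, there are two paths on a common vertex set whose union is not straight-line RAC.
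\end{corollary}
\begin{proof}
Random cubic graphs are Hamiltonian with high probability~\cite{RW}, and Hamiltonian cubic graphs are straight-line RAC~\cite{ABKS}. The case $d=4$ is Theorem~\ref{thm:four}, and the case $d\ge5$ was noted above. With high probability, a random $4$-regular graph is the union of two Hamiltonian cycles~\cite{KW}. Remove one edge from each cycle and apply Theorem~\ref{thm:four}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For graphs of large girth, two linear inequalities describe exactly which mixtures of edges with zero, one and two bends a RAC drawing can have, and every regular graph of large degree attains all these mixtures.

Our results are asymptotic, and they leave several questions open. They do not give the exact density for a fixed girth. The error terms in Theorems~\ref{thm:upper} and~\ref{thm:lower} are probably not optimal. In our constructions two edges may cross more than once, so the corresponding question for simple drawings is not answered here. Finally, Theorem~\ref{thm:lower} needs large degree. It does not decide whether all graphs of maximum degree $5$ are $1$-bend RAC, or how far the degree bound $8$ for two bends can be raised. Corollary~\ref{cor:girth} shows that the density of graphs of large girth gives no obstruction below average degree $6$ and $12$, respectively.

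\end{document}
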